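\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\def\EE{{\mathbb E}}\def\PP{{\mathbb P}}\def\RR{{\mathbb R}}\def\II{{\mathbb I}}
\def\X{{\mathbf X}}\def\Z{{\mathbf Z}}\def\I{{\mathbf I}}\def\B{{\mathbf B}}
\def\u{{\mathbf u}}\def\x{{\mathbf x}}\def\g{{\mathbf g}}
\def\Bbeta{{\boldsymbol\beta}}\def\bSigma{{\boldsymbol\Sigma}}
\def\bDelta{{\boldsymbol\Delta}}\def\bPhi{{\boldsymbol\Phi}}
\def\calF{{\mathcal F}}\def\calA{{\mathcal A}}\def\calU{{\mathcal U}}\def\calI{{\mathcal I}}
\def\lmin{\lambda_{\min}}\def\lmax{\lambda_{\max}}\def\eps{\varepsilon}
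\def\Reg{\textsf{Regret}}\def\gap{\mathrm{gap}}

\begin{document}
\title{SGD with Dependent Data:\\ Sharp Error Bounds and the Price of Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the last iterate of stochastic gradient descent (SGD) when the covariates and the noise may depend on the past, subject only to conditional sub-Gaussian and covariance bounds. In dimension $d$ with condition number $\kappa$, Shen, Zhang and Zhou bounded the squared error by a multiple of $\kappa(d+\log t)/t$. We determine the worst-case error together with its leading constant. It is that of an isotropic Gaussian regression in dimension $D$, where $D\le\kappa d$ bounds the ratio of the trace of the conditional covariance to the lower bound on its eigenvalues. Uniformly in time, the error is of order $\{D+\log(1/\delta)+\log\log t\}/t$ with probability $1-\delta$.

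The dimension $D$ cannot be replaced by $d$. Against any algorithm that stores fewer than $d-1$ vectors and uses them through inner products and linear combinations, dependent data in $\RR^d$ can exactly simulate independent data in $\RR^D$. For contextual bandits, we sharpen the guarantees for $\eps$-greedy SGD and give a variant whose expected regret is $O(\sqrt{DT})$ at every horizon $T$. A lower bound of the same order holds for two arms.
\end{abstract}

\section{Introduction}

Stochastic gradient descent (SGD) keeps one vector in memory and reads each observation once, which makes it the default estimator for streaming data. In many streams the law of the next covariate depends on the past, including past noise. This happens in controlled systems, and it happens by design in contextual bandits. We ask how much accuracy such dependence costs.

\citet{shen} studied this question for linear regression in dimension $d$. They assume that, given the past, the covariate is centered and sub-Gaussian with parameter $\lmax$, its covariance is at least $\lmin\I$, and the noise is centered and sub-Gaussian with parameter $\sigma$. Write $\kappa=\lmax/\lmin$. Their Theorem~1 states that after a burn-in of order $\kappa^2d$, with probability $1-Ce^{-cd}$,
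\begin{equation}\label{eq:old}
\|\Bbeta_t-\Bbeta^*\|^2\lesssim\frac{\sigma^2}{\lmin}\cdot\frac{\kappa(d+\log t)}{t}\qquad\text{for all }t.
\end{equation}
They argue that $\log t$ is necessary, and they extend the bound to $\eps$-greedy bandits.

Iterated-logarithm bounds are known in neighboring models. \citet{cfw} prove the rate $\{\log(1/\delta)+\log\log t\}/t$ for strongly convex objectives when the norm of the gradient noise is uniformly sub-Gaussian. \citet{prs} obtain it for a class of recursions, mainly with bounded increments. The $\log\log t$ term is unavoidable \citep{dh,cfw}. For noise bounded by an affine function of the norm of the iterate, \citet{cmz} give maximal bounds with Weibull tails, and \citet{chandak} gives the rate $\log(dt/\delta)/t$ with a stepsize depending on $\delta$. Data-adaptive confidence sequences are developed by \citet{albj} and \citet{br}. In the regression model, the gradient noise grows with the error and is only sub-exponential. Moreover, a bound stated through the norm of that noise multiplies $\log(1/\delta)$ and $\log\log t$ by the dimension.

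The natural target is the rate $\sigma^2\{d+\log(1/\delta)+\log\log t\}/(\lmin t)$ of independent Gaussian data. We show that SGD attains the last two terms and cannot attain the first. Our contributions are as follows.
\begin{enumerate}
\item {\it Sharp Error Bounds:} Suppose the conditional second moment matrices have trace at most $D\lmin$; one can always take $D=\kappa d$. With stepsize $1/\{\lmin(t+t_0)\}$, Theorem~\ref{thm:LR} bounds the squared error, for all $t$, by
\[
\frac{\sigma^2}{\lmin t}\big(D+2\sqrt{D\ell}+2\ell\big),\qquad \ell=\log(1/\delta)+\log\log t,
\]
up to a factor $1+\eps$, an additive constant in $\ell$, and a transient term. The covariates need not be centered, and the burn-in $t_0$ has the optimal order. In particular, the $\log t$ in \eqref{eq:old} is not necessary.

\item {\it The Price of Feedback:} Theorem~\ref{thm:sim} transfers lower bounds from independent data in $\RR^D$ to dependent data in $\RR^d$. It covers every scalar stepsize rule, as well as momentum, averaging and mini-batching. It shows that the order $\kappa d$ and the leading constant above are optimal among such methods. The loss is caused by feedback from the noise to the covariates, and it disappears without that feedback.

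\item {\it Decision Making:} For $\eps$-greedy SGD with $K$ arms, the same bound holds for the \emph{sum} of the squared errors of the optimal arms. The expected regret of that policy can nevertheless be linear over an unbounded horizon. We give a variant with regret $5\sigma\sqrt{KDT}+O(1)$ for all $T$, and a lower bound of the same order for $K=2$.
\end{enumerate}
Two questions remain open. Our lower bounds do not cover coordinate-wise methods or arbitrary algorithms with few bits of memory. We also do not determine the optimal dependence of the regret on $K$.

\paragraph*{Notation} Vectors and matrices are in bold, $\|\cdot\|$ is the Euclidean norm, and $[K]=\{1,\dots,K\}$. We write $\chi^2_D$ for a chi-square variable with $D$ degrees of freedom, and $x\wedge y=\min\{x,y\}$.

\section{Linear Regression with Dependent Data}\label{sec:LR}

\subsection{Preliminaries}

Let $\calF_t\subseteq\calF_t^+\subseteq\calF_{t+1}$, $t\ge0$, be $\sigma$-fields. We observe $Y_t=\X_t^\top\Bbeta^*+\xi_t$, where $\X_t\in\RR^d$ is $\calF_t^+$-measurable and $\xi_t$ is $\calF_{t+1}$-measurable. From any $\calF_0$-measurable $\Bbeta_0$, SGD computes
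\begin{equation}\label{eq:sgd}
\Bbeta_{t+1}=\Bbeta_t-\eta_t(\X_t^\top\Bbeta_t-Y_t)\X_t .
\end{equation}

\begin{assumption}[Covariates]\label{as:cov}
For all $t$ and all unit vectors $\u$, $\EE\{\exp((\u^\top\X_t)^2/\lmax)\mid\calF_t\}\le2$. The matrix $\bSigma_t=\EE\{\X_t\X_t^\top\mid\calF_t\}$ satisfies $\bSigma_t\succeq\lmin\I$ and $\operatorname{tr}\bSigma_t\le D\lmin$.
\end{assumption}

\begin{assumption}[Noise]\label{as:noise}
For all $t$ and all real $s$, $\EE\{e^{s\xi_t}\mid\calF_t^+\}\le e^{s^2\sigma^2/2}$, where $\sigma>0$.
\end{assumption}

By Jensen's inequality $\bSigma_t\preceq\lmax\I$, so the trace condition always holds with $D=\kappa d$. Assumption~\ref{as:cov} is therefore that of \citet{shen} without the centering. Their noise assumption implies Assumption~\ref{as:noise} after multiplying $\sigma$ by an absolute constant.

Our bounds are stated through the Chernoff bound for the $(1-e^{-x})$-quantile of $\chi^2_D$,
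\[
Q_D(x)=\min_{0<\rho<1}\frac{2x-D\log(1-\rho)}{\rho}.
\]
It lies between $D+2x$ and $D+2\sqrt{Dx}+2x$. It is asymptotic to the true quantile as $D+x\to\infty$ (Lemma~\ref{lem:Q}).

\subsection{Non-asymptotic Performance}

\begin{theorem}[Sharp Error Bounds]\label{thm:LR}
Suppose Assumptions~\ref{as:cov} and~\ref{as:noise} hold, and let $\eps,\delta\in(0,1/2]$. There is a constant $C$, depending only on $\eps$, for which the following hold.
\begin{enumerate}
\item \textbf{Constant Stepsize.} Fix $t$, and use a constant stepsize $\eta$ with
\[
\eta^{-1}\ge C\lmax\{d+\log(e\kappa)\log(e/\delta)+\log(t+1)\}.
\]
With probability at least $1-\delta$,
\[
\|\Bbeta_t-\Bbeta^*\|\le(1+\eps)\Big\{e^{-(1-\eps)\eta\lmin t}\|\Bbeta_0-\Bbeta^*\|+\sqrt{\tfrac12\eta\sigma^2Q_D(\log(C/\delta))}\Big\}.
\]
\item \textbf{Decaying Stepsize.} Let
\begin{equation}\label{eq:step}
\eta_t=\frac{\gamma}{\lmin(t+t_0)},\qquad\gamma\ge\frac12+\eps,\qquad t_0\ge C\gamma\kappa\{d+\log(e\kappa)\log(e\gamma/\delta)\},
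\end{equation}
and put $\ell_t=\log(C\gamma/\delta)+\log\log\{e(t+t_0)/t_0\}$. With probability at least $1-\delta$, for all $t\ge0$,
\begin{equation}\label{eq:main}
\|\Bbeta_t-\Bbeta^*\|\le(1+\eps)\bigg\{\Big(\frac{t_0}{t+t_0}\Big)^{(1-\eps)\gamma}\|\Bbeta_0-\Bbeta^*\|+\sqrt{\frac{\gamma^2\sigma^2}{(2\gamma-1)\lmin}\cdot\frac{Q_D(\ell_t)}{t+t_0}}\bigg\}.
\end{equation}
For a single deterministic $t$, \eqref{eq:main} holds with probability at least $1-\delta$ with $\ell_0$ in place of $\ell_t$.
\end{enumerate}
\end{theorem}

To compare with \eqref{eq:old}, fix $\gamma$ and take $D=\kappa d$ and $\delta=e^{-d}$. Then $\kappa(d+\log t)$ becomes $\kappa d+\log\log t$, and the burn-in falls from order $\kappa^2d$ to order $\kappa d\log(e\kappa)$. Theorem~\ref{thm:LR} also allows every $\delta$, and every $\gamma>1/2$ instead of $\gamma\ge2$. The wider range matters because the best constant is obtained at $\gamma=1$.

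The proof is in Appendix~\ref{app:LR}. Exponential supermartingales and geometric time blocks are established tools here \citep{howard,cmz,cfw}, as is stopping at the first violation of the desired bound \citep{chandak}. The new step is to show that the normal-mixture martingale of \citet{robbins} for a $D$-dimensional Brownian motion remains a supermartingale when evaluated at the rescaled squared error of SGD.

\begin{corollary}[Law of the Iterated Logarithm]\label{cor:lil}
Under Assumptions~\ref{as:cov} and~\ref{as:noise}, let $\eta_t=\gamma/\{\lmin(t+t_0)\}$ with any $\gamma>1/2$ and any $t_0>0$. Almost surely,
\[
\limsup_{t\to\infty}\frac{t\,\|\Bbeta_t-\Bbeta^*\|^2}{2\log\log t}\le\frac{\gamma^2\sigma^2}{(2\gamma-1)\lmin}.
\]
Equality holds when $d=1$, $X_t=\pm\sqrt{\lmin}$, and $\xi_t$ is $N(0,\sigma^2)$ given $\calF_t^+$.
\end{corollary}

The argument of \citet{shen} for the necessity of $\log t$ shows that a series of marginal probabilities diverges. This does not force infinitely many large errors, because successive iterates are strongly dependent.

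\section{The Price of Feedback}\label{sec:lower}

We now show that $D$ cannot be replaced by $d$, for SGD or for any method in the following class.

\begin{definition}[$m$-Vector Algorithm]
An $m$-vector algorithm stores a matrix $\B_t\in\RR^{d\times m}$, with $\B_0=\mathbf 0$. In round $t$ it is told $\|\X_t\|^2$, $\B_t^\top\X_t$ and $Y_t$. It then sets $\B_{t+1}=[\B_t,\X_t]\mathbf A_t$, where $\mathbf A_t\in\RR^{(m+1)\times m}$ is any measurable, possibly randomized, function of all the numbers told so far. Its estimate $\widehat\Bbeta_t$ is the first column of $\B_t$. Random draws made in round $t$ are included in $\calF_{t+1}$.
\end{definition}

The number of stored scalars and the computation are unrestricted. SGD started at the origin is a $1$-vector algorithm, also with clipped, normalized, implicit or other data-driven scalar stepsizes. Momentum, averaging and mini-batching each need one more vector. Least squares can be run with $m=d+1$. The definition does not refer to $d$, so the same algorithm runs in every dimension.

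\begin{theorem}[Simulation of a Higher Dimension]\label{thm:sim}
Let $m\le d-2$, let $D\ge d$ be an integer, and let the noise be i.i.d.\ $N(0,\sigma^2)$. For every $m$-vector algorithm and every $\Bbeta^*\in\RR^d$, there are covariates with $\EE\{\X_t\mid\calF_t\}=\mathbf 0$ that satisfy Assumption~\ref{as:cov} with this $D$, any prescribed $\lmin$, and
\[
\kappa=3\,\frac{D-m-1}{d-m-1},
\]
and that have the following property. The process $\{\|\widehat\Bbeta_t-\Bbeta^*\|\}_{t\ge0}$ has the same law as the error process of the algorithm in $\RR^D$, with i.i.d.\ $N(\mathbf 0,\lmin\I_D)$ covariates and any parameter of norm $\|\Bbeta^*\|$.
\end{theorem}

The covariates have small variance on the span of $\Bbeta^*$ and the stored vectors, and large variance elsewhere. Their law depends on the past and on $\Bbeta^*$, as the model of \citet{shen} allows. If $m\le d/2-1$ and $\kappa\ge6$, one can take $D=\lfloor\kappa d/6\rfloor$.

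\begin{corollary}[Minimax Lower Bound]\label{cor:lower}
In the setting of Theorem~\ref{thm:sim}, let $R,y>0$, $\eps\in(0,1)$ and $t\ge D/\eps^2$. Every $m$-vector algorithm satisfies
\[
\sup_{\|\Bbeta^*\|\le R}\PP\bigg(\|\widehat\Bbeta_t-\Bbeta^*\|^2>\frac{\sigma^2y}{(1+3\eps)^2\lmin t}\bigg)\ge(1-e^{-\eps^2t/2})\,\PP(\chi^2_D>y)-\PP\Big(\chi^2_D>\frac{\eps\lmin tR^2}{\sigma^2}\Big).
\]
\end{corollary}

As $t\to\infty$, the worst-case $(1-\delta)$-quantile of $\lmin t\|\widehat\Bbeta_t-\Bbeta^*\|^2/\sigma^2$ is thus at least that of $\chi^2_D$. For SGD with $\gamma=1$ it is at most $(1+\eps)^2Q_D(\log(C/\delta))$. By Lemma~\ref{lem:Q}, the ratio of the two tends to $(1+\eps)^2$ as $D+\log(1/\delta)\to\infty$. In this sense SGD is minimax among $m$-vector algorithms, including the leading constant.

\begin{remark}[Burn-in]
For fixed $\gamma$, both terms in the condition on $t_0$ are needed for \eqref{eq:main}. In the simulated problem the estimate lies in the span of $t$ Gaussian vectors in $\RR^D$. That span contains on average a fraction $t/D$ of $\|\Bbeta^*\|^2$, so halving a large initial error takes order $\kappa d$ steps. For the second term, take independent coordinates. Let the first equal $\pm\sqrt{\lmin/p}$ with total probability $p$ and $0$ otherwise, and let the others equal $\pm\sqrt{\lmin}$. Then $1/p\asymp\kappa\log\kappa$ for small $p$. With probability larger than $\delta$, the first coordinate stays zero for order $\kappa\log\kappa\log(1/\delta)$ steps.
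\end{remark}

\begin{remark}[Memory]
Some restriction on the algorithm is necessary. The self-normalized bound of \citet[Theorem~1]{aps}, with regularizer $\lmin t\,\I$, gives least squares an error of order $\sigma^2\{d\log(1+D/d)+\log(1/\delta)\}/(\lmin t)$ for large $t$. Thus the dependence on $\kappa$ is at most logarithmic with $d+1$ stored vectors, and linear with $d/2-1$.
\end{remark}

The loss also requires that the covariates react to the noise.

\begin{proposition}[No Feedback]\label{prop:exo}
In the setting of Corollary~\ref{cor:lil}, suppose that $\Bbeta_0$ is deterministic, the $\xi_t$ are independent, and $\{\xi_t\}$ is independent of $\{\X_t\}$. Then
\[
\limsup_{t\to\infty}\,t\,\EE\|\Bbeta_t-\Bbeta^*\|^2\le\frac{\gamma^2\sigma^2d}{(2\gamma-1)\lmin}.
\]
\end{proposition}

\citet{nagaraj} found a related benefit of independent noise for Markovian covariates, where the parameter at stake is the mixing time.

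\section{Contextual Linear Bandit with Dependent Data}\label{sec:bandit}

The learner now sees $\X_t$, pulls an arm $a_t\in[K]$, and receives $Y_t=\X_t^\top\Bbeta^*_{a_t}+\xi_t$. The arm is $\calF_t^+$-measurable, and the learner's random draws are independent of $(\calF_t,\X_t)$. Let
\[
\gap_t(i)=\max_j\X_t^\top\Bbeta_j^*-\X_t^\top\Bbeta_i^*,\qquad \Reg(T)=\EE\sum_{t<T}\gap_t(a_t).
\]
We use the cones $\calU_i(h)=\{\x:\x^\top\Bbeta_i^*-\max_{j\ne i}\x^\top\Bbeta_j^*\ge h\|\x\|\}$ and Assumption~5 of \citet{shen}.

\begin{assumption}[Arm Optimality]\label{as:arm}
There are $h>0$ and $\calA\subseteq[K]$ such that the following hold for all $t$. For $i\in\calA$, $\EE\{\X_t\X_t^\top\II\{\X_t\in\calU_i(h)\}\mid\calF_t\}\succeq\lmin\I$. For $i\notin\calA$, $\gap_t(i)\ge h\|\X_t\|$ almost surely.
\end{assumption}

\subsection{The $\eps$-Greedy Policy}

\paragraph{Algorithm 1 \citep{shen}.} With probability $\pi_t$, pull a uniformly random arm. Otherwise pull an arm maximizing $\X_t^\top\Bbeta_i^{(t)}$. Update the estimate of the pulled arm by \eqref{eq:sgd}.

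\medskip
For $\calI\subseteq[K]$, write $E_t(\calI)^2=\sum_{i\in\calI}\|\Bbeta_i^{(t)}-\Bbeta_i^*\|^2$. Let $G=\sqrt{\lmax\log(2K^2)}\max_{i,j}\|\Bbeta_i^*-\Bbeta_j^*\|$. For $0<\lambda\le\lmin$, a statement \emph{at level $\lambda$} is one in which $(\lmin,\kappa,D)$ are replaced by $(\lambda,\lmax/\lambda,D\lmin/\lambda)$.

\begin{theorem}[Estimation Error and Regret]\label{thm:greedy}
Suppose Assumptions~\ref{as:cov}--\ref{as:arm} hold, let $\eps,\delta\in(0,1/2]$, and run Algorithm~1 with stepsizes satisfying \eqref{eq:step} at level $\lambda$. All statements below are at level $\lambda$.
\begin{enumerate}
\item Suppose $\pi_t\ge\pi>0$ for all $t$ and $\lambda=\pi\lmin/K$. With probability at least $1-\delta$, \eqref{eq:main} holds for all $t$ with $E_t([K])$ in place of $\|\Bbeta_t-\Bbeta^*\|$.
\item Suppose $\pi_t\le\bar\pi\le1$ for all $t$ and $\lambda=(1-\bar\pi+\bar\pi/K)\lmin$. Suppose also that
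\[
E_0([K])\le\frac h8,\qquad t_0\ge\frac{C'\gamma\sigma^2\{\gamma D+\log(e\gamma/\delta)\}}{\lambda h^2},
\]
where $C'$ depends only on $\eps$. With probability at least $1-2\delta$, for all $t$, \eqref{eq:main} holds with $E_t(\calA)$ in place of $\|\Bbeta_t-\Bbeta^*\|$, and $E_t(\calA^c)<h/2$.
\item Under the conditions of part 2, if $\gamma\ge2$, then
\[
\Reg(T)\le G\Big(\sum_{t<T}\pi_t+2\delta T\Big)+\sqrt{\lmax}\,ht_0+3\sigma\sqrt{\gamma\kappa DT}.
\]
\end{enumerate}
\end{theorem}

Part 1 supplies the initial accuracy that part 2 needs. Theorem~4 of \citet{shen} bounds the squared error of each arm by order $K^2\kappa(d+\log t)/t$. With $\bar\pi=1/2$ and $\gamma=1$, part 2 bounds the sum over $\calA$ by order $(\kappa d+\log\log t)/t$. It also controls the arms in $\calA^c$ forever, whereas their failure probability grows in every round with $\pi_t>0$. Part 3 removes the factor $K\min\{K,\sqrt d\}$ and the $\log T$ from the leading term of their Corollaries~3 and~4. For a known horizon one takes $\delta=1/T$. For an unbounded horizon, some linear term is unavoidable.

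\begin{proposition}[Linear Regret]\label{prop:trap}
Let $d=1$ and $(\beta_1^*,\beta_2^*,\beta_3^*)=(1,-1,0)$. Let the $X_t$ be independent random signs and the $\xi_t$ independent $N(0,1)$ variables, so that Assumptions~\ref{as:cov}--\ref{as:arm} hold with $h=1$. If $\eta_t>0$ and $\sum_t(\eta_t^2+\eta_t\pi_t)<\infty$, then from every initialization Algorithm~1 has $\liminf_T\Reg(T)/T>0$.
\end{proposition}

The summability condition holds whenever $\eta_t\asymp1/t$ and $\sum_{t<T}\pi_t=O(\sqrt T)$. Hence the sublinear bound stated for all $T$ in Corollary~4 of \citet{shen} cannot hold. Its proof counts a failure of the estimates once, although a failure may last forever.

\subsection{Optimal Regret at Every Horizon}

The next policy recovers from failures. It stores $2K$ vectors and needs neither $h$ nor $T$.

\paragraph{Algorithm 2.} Divide time into consecutive epochs of lengths $2^k$, $k\ge1$. At the start of epoch $k$, set pilot estimates $\widetilde\Bbeta_1,\dots,\widetilde\Bbeta_K$ to zero. In the first $k^3\wedge2^k$ rounds, pull uniformly random arms and update the pilot of the pulled arm by \eqref{eq:sgd} with stepsize $k^{-2}$. The other rounds are \emph{main rounds}. They use estimates $\Bbeta_i^{(t)}$ that start at zero and are never reset. If round $t$ is the $j$-th main round overall, proceed as follows.
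\begin{enumerate}
\item Call arm $i$ a candidate if $\X_t^\top\widetilde\Bbeta_i\ge\max_l\X_t^\top\widetilde\Bbeta_l-2k^{-1/3}\|\X_t\|$.
\item Put $\hat y_i=\X_t^\top\Bbeta_i^{(t)}$ and $\Gamma_j=2\sqrt{Kj/(\sigma^2D)}$, and let $\hat\imath$ be a candidate with the largest $\hat y_i$. Pull each other candidate $i$ with probability $1/\{K+\Gamma_j(\hat y_{\hat\imath}-\hat y_i)\}$, and pull $\hat\imath$ with the remaining probability.
\item Update the estimate of the pulled arm by \eqref{eq:sgd} with stepsize $1/(\lmin j)$.
\end{enumerate}

\begin{theorem}[Regret at Every Horizon]\label{thm:any}
Under Assumptions~\ref{as:cov}--\ref{as:arm}, Algorithm~2 satisfies
\[
\Reg(T)\le5\sigma\sqrt{KDT}+C_*\quad\text{for all }T,\qquad\limsup_{t\to\infty}\,t\,\EE\{E_t(\calA)^2\}\le\frac{\sigma^2D}{\lmin}.
\]
Here $C_*$ depends only on $d,K,h,\sigma,\lmin,\lmax,D$ and a bound on $\max_i\|\Bbeta_i^*\|$.
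\end{theorem}

An \emph{$m$-vector policy} is an $m$-vector algorithm that also selects $a_t$, possibly at random, from the numbers it has been told before $Y_t$.

\begin{theorem}[Regret Lower Bound]\label{thm:reglower}
Let $K=2$, $\kappa\ge48$ and $m\le d/2-2$, and fix $\lmin$ and $\sigma$. There are $h>0$ and $T_0$ such that the following holds for all $T\ge T_0$. For every $m$-vector policy, some instance satisfying Assumptions~\ref{as:cov}--\ref{as:arm}, with centered covariates and $\max_i\|\Bbeta_i^*\|\le2$, has
\[
\Reg(T)\ge\sigma\sqrt{\kappa dT}/250 .
\]
\end{theorem}

For two arms, Algorithm~2 is a $4$-vector policy. So for $4\le m\le d/2-2$, $\kappa\ge48$, small $h$ and large $T$, the minimax regret of $m$-vector policies has exact order $\sigma\sqrt{\kappa dT}$.

\subsection{Related Literature}

Screening arms with an estimator built from forced samples is due to \citet{gz}; see also \citet{bb}. Their threshold is fixed and is chosen from the separation of the arms, while ours tends to zero. The randomization in Algorithm~2 is inverse gap weighting \citep{al,fr}. \citet{ding} combine SGD with Thompson sampling for i.i.d.\ contexts.

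The proof of Theorem~\ref{thm:sim} is in the spirit of the resisting oracles of \citet{ny}, and of the adaptive attacks on linear sketches of \citet{hw}. \citet{lattimore} shows that adaptive covariates cost a logarithmic factor in prediction error without any memory constraint. \citet{ssv} prove memory--sample tradeoffs for i.i.d.\ Gaussian regression at high accuracy, in the more general model of bounded bit memory.

\appendix

\section{Proofs in Section~\ref{sec:LR}}\label{app:LR}

We prove a more general statement, which also covers the bandit. Theorem~\ref{thm:LR} is the case $\Z_t=\X_t$, $\lambda=\lmin$, $S=\infty$.

\begin{proposition}\label{prop:gen}
Suppose Assumptions~\ref{as:cov} and~\ref{as:noise} hold, and let $0<\lambda\le\lmin$. Let $\Z_t$ be $\calF_t^+$-measurable vectors of any fixed dimension, with $\|\Z_t\|\le\|\X_t\|$ and $\EE\{\exp((\u^\top\Z_t)^2/\lmax)\mid\calF_t\}\le2$ for all unit $\u$. Let $S$ be a stopping time with $\EE\{\Z_t\Z_t^\top\mid\calF_t\}\succeq\lambda\I$ on $\{t<S\}$, and let
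\begin{equation}\label{eq:rec}
\bDelta_{t+1}=\bDelta_t-\eta_t(\Z_t^\top\bDelta_t-\xi_t)\Z_t .
\end{equation}
Then Theorem~\ref{thm:LR} holds at level $\lambda$, with $\bDelta_t$ in place of $\Bbeta_t-\Bbeta^*$ and with each bound asserted only when $t\le S$.
\end{proposition}

We condition on $\calF_0$ and work at level $\lambda$, so that $\EE\{\|\X_t\|^2\mid\calF_t\}\le\lambda D$. Set
\[
\theta=\eps^2/50,\qquad C_0=2e^{2/\theta}/\theta,\qquad M=\lmax\log(4\kappa/\theta).
\]
We define $\ell_t$ with $C_0$ in place of $C$, which only strengthens the conclusion when $C\ge C_0$. For constant stepsizes, let $\ell_0=\log(C_0/\delta)$. For decaying stepsizes, let $n_t=t+t_0$ and $r_t=n_t/t_0$. If $C$ is large enough, either stepsize condition implies
\begin{equation}\label{eq:small}
\lambda\eta_0\le\theta,\qquad\frac{\theta}{4\lmax\eta_0}\ge2d+1+2\log\frac{4\kappa}{\theta},\qquad\eta_0M\ell_0\le\frac{\theta^3}{6}.
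\end{equation}

\subsection{Truncation and a Supermartingale}

Let $\bar\Z_t=\Z_t\II\{\eta_t\|\X_t\|^2\le\theta\}$.

\begin{lemma}\label{lem:trunc}
On $\{t<S\}$, every $\calF_t$-measurable unit vector $\u$ satisfies $\EE\{(\u^\top\bar\Z_t)^2\wedge M\mid\calF_t\}\ge(1-\theta)\lambda$. With probability at least $1-\delta/3$, $\eta_s\|\X_s\|^2\le\theta$ for all $s$ in the decaying case, and for all $s$ before the fixed time in the constant case.
\end{lemma}

\begin{proof}
A $1/2$-net of the unit sphere of $\RR^d$ with at most $5^d$ points gives
\begin{equation}\label{eq:norm}
\PP(\eta_t\|\X_t\|^2>\theta\mid\calF_t)\le2\cdot5^d\exp\{-\theta/(4\lmax\eta_t)\}.
\end{equation}
By \eqref{eq:small}, this is at most $(\theta/4\kappa)^2\le\theta\lambda/(4M)$. Now
\[
(\u^\top\Z_t)^2-(\u^\top\bar\Z_t)^2\wedge M\le\{(\u^\top\Z_t)^2-M\}_++M\,\II\{\eta_t\|\X_t\|^2>\theta\}.
\]
The first term on the right has conditional mean at most $\int_M^\infty2e^{-s/\lmax}ds=\theta\lambda/2$. This proves the first claim. For the second, sum \eqref{eq:norm} over time. The sum is at most $2t\,5^de^{-\theta/(4\lmax\eta)}$ in the constant case, and at most $2\cdot5^d(1+4\gamma\kappa/\theta)e^{-\theta t_0/(4\gamma\kappa)}$ in the decaying case. Both are at most $\delta/3$ for large $C$.
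\end{proof}

Call \eqref{eq:rec} with $\bar\Z_t$ in place of $\Z_t$ the \emph{truncated recursion}. Let $\bar\bDelta_t$ be a solution, and let $V_t=\|\bar\bDelta_t\|^2$. With $z=\bar\Z_t^\top\bar\bDelta_t$ and $\phi=\eta_t\|\bar\Z_t\|^2\le\theta$,
\begin{equation}\label{eq:expand}
V_{t+1}-V_t=-\eta_t(2-\phi)z^2+2\eta_t(1-\phi)z\xi_t+\eta_t\phi\,\xi_t^2 .
\end{equation}
The next two lemmas hold for any initial value. They also hold with $\sigma=0$ for the recursion from which $\xi_t$ is deleted.

\begin{lemma}\label{lem:one}
Let $w>0$ be a constant with $\nu:=\eta_t\sigma^2/w\le1-\theta$. Then
\begin{equation}\label{eq:one}
\log\EE\{e^{(V_{t+1}-V_t)/w}\mid\calF_t\}\le\frac{\eta_t^2\sigma^2\lambda D}{(1-2\theta)w}-(2-5\theta-2\nu)\frac{\eta_t\lambda V_t}{w}\,\II\{t<S,\ \eta_tMV_t\le\theta w\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $e^{B\xi^2}$ as the mean of $e^{\sqrt{2B}g\xi}$ over an independent standard normal $g$. Assumption~\ref{as:noise} then gives, for $0\le2B\sigma^2<1$,
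\[
\EE\{e^{A\xi_t+B\xi_t^2}\mid\calF_t^+\}\le(1-2B\sigma^2)^{-1/2}\exp\Big\{\frac{A^2\sigma^2}{2(1-2B\sigma^2)}\Big\}.
\]
Apply this to \eqref{eq:expand}, and note that
\[
2-\phi-\frac{2\nu(1-\phi)^2}{1-2\nu\phi}=\frac{2-\phi-2\nu}{1-2\nu\phi}\ge c:=2-\theta-2\nu>0 .
\]
We obtain $\EE\{e^{(V_{t+1}-V_t)/w}\mid\calF_t^+\}\le PP'$, where $P=(1-2\nu\phi)^{-1/2}\ge1$ and $P'=e^{-c\eta_tz^2/w}\le1$. Moreover $PP'\le P'+(P-1)$ and $P-1\le\nu\phi/(1-2\theta)$. Since $\EE\{\phi\mid\calF_t\}\le\eta_t\lambda D$, the conditional mean of $P-1$ is at most the first term in \eqref{eq:one}.

On the event in the indicator, $s=c\eta_tV_t/w$ satisfies $sM/2\le\theta$. Hence $e^{-sy}\le1-(1-\theta)s(y\wedge M)$ for all $y\ge0$. Lemma~\ref{lem:trunc}, applied to the direction of $\bar\bDelta_t$, gives $\EE\{P'\mid\calF_t\}\le1-(1-\theta)^2s\lambda$. Finally $(1-\theta)^2c\ge2-5\theta-2\nu$ and $\log(1+y)\le y$.
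\end{proof}

Call deterministic sequences $p_t\le1$ and $v_t\ge0$ \emph{admissible} if
\begin{equation}\label{eq:adm}
p_t\ge1-(2-5\theta)\lambda\eta_t,\qquad v_{t+1}-p_tv_t\ge\frac{\eta_t^2\lambda\sigma^2}{1-2\theta},\qquad 2v_{t+1}\ge\frac{\eta_t\sigma^2}{1-\theta}.
\end{equation}
For such sequences and a constant $c>0$, define
\[
\Pi_t=\prod_{s<t}p_s,\qquad w_t=2(v_t+c\Pi_t),\qquad\rho_t=\frac{2v_t}{w_t},\qquad N_t=(1-\rho_t)^{D/2}e^{V_t/w_t}.
\]

\begin{lemma}\label{lem:super}
The sequence $\rho_t$ is nondecreasing, and $\EE\{N_{t+1}\mid\calF_t\}\le N_t$ on $\{t<S,\ \eta_tMV_t/w_t\le\theta/2\}$.
\end{lemma}

\begin{proof}
Let $f=v_{t+1}-p_tv_t\ge0$. Then $w_{t+1}=p_tw_t+2f\ge(1-2\theta)w_t$. Since $1-\rho_t=2c\Pi_t/w_t$, we have $(1-\rho_{t+1})/(1-\rho_t)=1-2f/w_{t+1}\le1$.

On the stated event, Lemma~\ref{lem:one} applies with $w=w_{t+1}$ and its indicator equals one. By \eqref{eq:adm},
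\[
1-(2-5\theta-2\nu)\eta_t\lambda\le p_t+\frac{2\eta_t^2\lambda\sigma^2}{(1-2\theta)w_t}\le p_t+\frac{2f}{w_t}=\frac{w_{t+1}}{w_t}.
\]
Therefore
\[
\log\EE\{e^{V_{t+1}/w_{t+1}}\mid\calF_t\}\le\frac{V_t}{w_t}+\frac{Df}{w_{t+1}}\le\frac{V_t}{w_t}+\frac D2\log\frac{1-\rho_t}{1-\rho_{t+1}}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gen}}

By Lemma~\ref{lem:trunc}, it suffices to bound the truncated recursion with failure probability $2\delta/3$. That recursion is linear. Its solution is the sum of a \emph{bias part}, which starts at $\bDelta_0$ and has no noise, and a \emph{variance part}, which starts at zero. Both are driven by the same $\bar\Z_t$, and we bound them separately.

\paragraph{Step 1: admissible sequences.} For a constant stepsize, take $p_t=1-(2-5\theta)\lambda\eta$ and $v_t=\eta\sigma^2/\{(1-2\theta)(2-5\theta)\}$. Then \eqref{eq:adm} is immediate, and $\Pi_t^{1/2}\le e^{-(1-\eps)\eta\lambda t}$.

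For decaying stepsizes, put $\alpha=(2-5\theta)\gamma$ and $b=\alpha-1$. Since $\gamma/(2\gamma-1)\le1/\eps$, we have $b\ge(1-\eps/10)(2\gamma-1)>0$. Take
\[
p_t=\Big(\frac{n_t}{n_t+1}\Big)^{\alpha},\qquad v_t=\frac v{n_t},\qquad v=\frac{(1+2\theta)^2}{1-2\theta}\cdot\frac{\gamma^2\sigma^2}{b\lambda}.
\]
Then $\Pi_t=r_t^{-\alpha}$, and $p_t\ge1-\alpha/n_t$ by convexity. By \eqref{eq:small}, $1\le\alpha\le2\theta n_t$. Using $(1+1/n)^b\ge1+b/(n+1)$, we get
\[
v_{t+1}-p_tv_t=\frac{v}{n_t+1}\Big\{1-\Big(\frac{n_t}{n_t+1}\Big)^b\Big\}\ge\frac{vb}{(n_t+\alpha)^2}\ge\frac{\eta_t^2\lambda\sigma^2}{1-2\theta}.
\]
The last condition in \eqref{eq:adm} follows from $b\le2\gamma$ and $n_t+1\le(1+2\theta)n_t$.

\paragraph{Step 2: the bias part.} We may assume $V_0>0$. Use Lemma~\ref{lem:super} with $\sigma=0$, $v_t\equiv0$ and $2c=\theta V_0/\ell_0$, so that $\log N_0=\ell_0/\theta$. Stop at $S$ or when $\log N_t=V_t/w_t$ first exceeds $\ell_0/\theta+\ell_0$. Before stopping, $\eta_tMV_t/w_t\le2\eta_0M\ell_0/\theta\le\theta/2$, so the stopped process is a supermartingale. By Ville's inequality, with probability at least $1-e^{-\ell_0}\ge1-\delta/3$,
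\[
V_t\le(1+\theta)\Pi_t\|\bDelta_0\|^2\qquad\text{for all }t\le S.
\]

\paragraph{Step 3: the variance part at a fixed time $t$.} Now $V_0=0$, so $N_0\le1$. Put $U_s=V_s/v_s$, so that $V_s/w_s=\rho_sU_s/2$. Let $\bar\rho=\bar\rho(\ell_0)$ be given by Lemma~\ref{lem:Q}(2), and choose $c$ so that $\rho_t=\bar\rho$. Stop at $t\wedge S$ or when $N_s$ first exceeds $e^{\ell_0}$. Before stopping,
\[
\frac{V_s}{w_s}\le\ell_0-\frac D2\log(1-\bar\rho)\le\ell_0+\frac{D\bar\rho}{2\theta}\le\frac{\ell_0}{\theta^2}.
\]
By \eqref{eq:small}, the stopped process is a supermartingale. Outside an event of probability $\delta/3$, $t\le S$ therefore implies $N_t\le e^{\ell_0}$, and hence $U_t\le(1+4\theta)Q_D(\ell_0)$.

\paragraph{Step 4: the variance part at all times.} Consider decaying stepsizes. For $k\ge1$, define
\[
J_k=\{t:\theta(k-1)\le b\log r_t<\theta k\},\qquad x_k=\log(1/\delta)+2/\theta+(1+\theta)\log k .
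\]
Then $\sum_ke^{-x_k}\le\delta(1+1/\theta)e^{-2/\theta}\le\delta/3$. If $t\in J_j$, then $j\le(2\gamma/\theta)\log(er_t)$, so $x_j\le(1+\theta)\ell_t$. Also $\ell_t\le\ell_0r_t$, so $\eta_t\ell_t\le\eta_0\ell_0$. For $j\le k$ we have $x_k\le x_j+2(k-j)\le x_je^{\theta(k-j)}$.

Let $\bar\rho_k=\bar\rho(x_k)$. The odds $\rho_t/(1-\rho_t)=v_t/(c\Pi_t)$ are proportional to $r_t^b$. We may thus choose $c=c_k$ so that
\[
\frac{\rho_t^{(k)}}{1-\rho_t^{(k)}}=\frac{\bar\rho_k}{1-\bar\rho_k}\,e^{-\theta k}r_t^b .
\]
Write $w_t^{(k)}$ and $N_t^{(k)}$ for the corresponding sequences. For $t\in J_k$ we have $e^{-\theta}\bar\rho_k\le\rho_t^{(k)}\le\bar\rho_k$. For $t\in J_j$ with $j\le k$, Lemma~\ref{lem:Q}(2) gives
\[
D\rho_t^{(k)}\le\theta^{-1}D\bar\rho_ke^{-\theta(k-j)}\le\theta^{-2}x_ke^{-\theta(k-j)}\le\theta^{-2}x_j .
\]

Let $u_j=e^\theta(1+4\theta)Q_D(x_j)\le2(2D+3x_j)$. Let $\tau$ be the first $t$ at which $U_t>u_j$, where $j$ is the index with $t\in J_j$. For $t<\tau$ in $J_j$ and $k\ge j$,
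\[
V_t/w_t^{(k)}\le\rho_t^{(k)}(2D+3x_j)\le(2\theta^{-2}+3)x_j\le3\theta^{-2}\ell_t .
\]
Thus $\eta_tMV_t/w_t^{(k)}\le\theta/2$ by \eqref{eq:small}. For each nonempty $J_k$, the process $N^{(k)}$ stopped at $\tau\wedge S\wedge\max J_k$ is therefore a supermartingale. On $\{\tau\in J_k,\ \tau\le S\}$,
\[
\log N_\tau^{(k)}\ge\frac D2\log(1-\bar\rho_k)+\frac{\bar\rho_k}{2}(1+4\theta)Q_D(x_k)\ge x_k .
\]
This event has probability at most $e^{-x_k}$. Sum over $k$ and use $Q_D(x_j)\le(1+\theta)Q_D(\ell_t)$. With probability at least $1-\delta/3$,
\[
V_t\le e^\theta(1+4\theta)(1+\theta)\,v_t\,Q_D(\ell_t)\qquad\text{for all }t\le S .
\]

Since $\theta=\eps^2/50$, the quantity $e^\theta(1+4\theta)(1+\theta)v_t$ is at most $(1+\eps)^2\gamma^2\sigma^2/\{(2\gamma-1)\lambda n_t\}$ in the decaying case, and at most $(1+\eps)^2\eta\sigma^2/2$ in the constant case. The triangle inequality combines Step 2 with Step 3 or Step 4. \qed

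\subsection{Proof of Corollary~\ref{cor:lil}}

Fix $\delta$, and take $\eps$ so small that $\gamma\ge1/2+\eps$ and $(1-\eps)\gamma>1/2$. Apply Theorem~\ref{thm:LR} from a time $t_1$ at which $t_0+t_1$ satisfies \eqref{eq:step}. The bias term is $o(t^{-1/2})$, and $Q_D(\ell_t)\sim2\log\log t$. Then let $\eps$ and $\delta$ tend to zero.

In the example, $\Delta_{t+1}=(1-\gamma/n_t)\Delta_t+\eta_tX_t\xi_t$, and the $X_t\xi_t$ are i.i.d.\ $N(0,\lmin\sigma^2)$. Start at a time $t_1$ with $n_{t_1}>\gamma$, and let $P_t=\prod_{t_1\le s<t}(1-\gamma/n_s)\sim ct^{-\gamma}$. Then $\Delta_t/P_t-\Delta_{t_1}$ is a Brownian motion observed at times
\[
H_t\sim\frac{\gamma^2\sigma^2}{c^2(2\gamma-1)\lmin}\,t^{2\gamma-1}.
\]
Since $H_{t+1}/H_t\to1$, the classical law of the iterated logarithm holds along these times and gives equality. \qed

\section{Proofs in Section~\ref{sec:lower}}

Throughout this section $\lambda=\lmin$.

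\subsection{Proof of Theorem~\ref{thm:sim}}

By Gram--Schmidt, write $[\Bbeta^*,\B_t]=\mathbf O_t\mathbf R_t$ measurably, where $\mathbf O_t$ has $m+1$ orthonormal columns and $\mathbf R_t$ is square. Put $d'=d-m-1$ and $D'=D-m-1$. Given the past, draw three independent objects: $\g_t\sim N(\mathbf 0,\I_{m+1})$, a variable $\varrho_t\ge0$ with $\varrho_t^2\sim\chi^2_{D'}$, and a uniform unit vector $\boldsymbol\omega_t$ orthogonal to the columns of $\mathbf O_t$. Set
\[
\X_t=\sqrt\lambda\,(\mathbf O_t\g_t+\varrho_t\boldsymbol\omega_t).
\]

This vector is conditionally symmetric. Its covariance has eigenvalue $\lambda$ with multiplicity $m+1$, and eigenvalue $\mu=\lambda D'/d'\ge\lambda$ with multiplicity $d'$. The trace is $\lambda D$. For a unit vector $\u$ orthogonal to the columns of $\mathbf O_t$,
\[
\EE\{(\varrho_t\u^\top\boldsymbol\omega_t)^{2j}\mid\calF_t\}=(2j-1)!!\prod_{i=0}^{j-1}\frac{D'+2i}{d'+2i}\le(2j-1)!!\,(D'/d')^j .
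\]
Hence $\EE\{e^{s\u^\top\X_t}\mid\calF_t\}\le e^{s^2\mu/2}$ for every unit $\u\in\RR^d$. It follows that $\EE\{\exp((\u^\top\X_t)^2/(3\mu))\mid\calF_t\}\le\sqrt3$, so Assumption~\ref{as:cov} holds with $\lmax=3\mu$.

Next, consider the pair
\[
\big([\Bbeta^*,\B_t]^\top\X_t,\ \|\X_t\|^2\big)=\big(\sqrt\lambda\,\mathbf R_t^\top\g_t,\ \lambda(\|\g_t\|^2+\varrho_t^2)\big).
\]
Square matrices with the same Gram matrix differ by an orthogonal factor on the left. So the conditional law of this pair depends only on the Gram matrix of $[\Bbeta^*,\B_t]$, and not on $d$. The numbers told to the algorithm in round $t$ are functions of this pair and $\xi_t$. The next Gram matrix is a function of the current one, this pair and $\mathbf A_t$. By induction, the joint law of all Gram matrices, pairs and numbers told is the same for every $d\in\{m+2,\dots,D\}$, and depends on $\Bbeta^*$ only through its norm.

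For $d=D$, the construction gives i.i.d.\ $N(\mathbf 0,\lambda\I_D)$ covariates. The error $\|\widehat\Bbeta_t-\Bbeta^*\|$ is a function of the Gram matrix, which proves the theorem. \qed

\subsection{Proof of Corollary~\ref{cor:lower}}

By Theorem~\ref{thm:sim}, we may work in $\RR^D$ with Gaussian covariates. Under the prior $N(\mathbf 0,\sigma^2(\eps\lambda t)^{-1}\I)$, the posterior is Gaussian with covariance $\sigma^2(\sum_{s<t}\X_s\X_s^\top+\eps\lambda t\I)^{-1}$. A $t\times D$ standard Gaussian matrix has operator norm at most $\sqrt t+\sqrt D+\eps\sqrt t$ with probability at least $1-e^{-\eps^2t/2}$ \citep[Theorem~II.13]{ds}. On that event the posterior covariance is at least $\sigma^2\{(1+3\eps)^2\lambda t\}^{-1}\I$.

Among balls of a given radius, a Gaussian measure gives the most mass to the one centered at its mean \citep{anderson}. The Bayes probability of the event in the corollary is therefore at least $(1-e^{-\eps^2t/2})\PP(\chi^2_D>y)$. It remains to subtract the prior probability of $\{\|\Bbeta^*\|>R\}$. \qed

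\subsection{Proof of Proposition~\ref{prop:exo}}

Constants here may depend on all parameters. Let $\bPhi_{t,s}=(\I-\eta_{t-1}\X_{t-1}\X_{t-1}^\top)\cdots(\I-\eta_s\X_s\X_s^\top)$, with $\bPhi_{t,t}=\I$. By independence,
\[
\EE\|\Bbeta_t-\Bbeta^*\|^2\le\EE\|\bPhi_{t,0}(\Bbeta_0-\Bbeta^*)\|^2+\sigma^2\sum_{s<t}\eta_s^2\,\EE\|\bPhi_{t,s+1}\X_s\|^2 .
\]
The factor with index $l$ multiplies the expected squared norm of an $\calF_l$-measurable vector by at most $1-2\gamma/n_l+C/n_l^2$. Hence $\EE\{\|\bPhi_{t,s}\x\|^2\mid\calF_s\}\le e^{C/n_s}(n_s/n_t)^{2\gamma}\|\x\|^2$ for $\calF_s$-measurable $\x$. So the first term is $o(1/t)$, and $F_s:=\EE\|\bPhi_{t,s}\|_F^2\le d\,e^{C/n_s}(n_s/n_t)^{2\gamma}$.

Expanding the Frobenius norm gives $F_{s+1}-F_s=\eta_s\EE\{(2-\eta_s\|\X_s\|^2)\|\bPhi_{t,s+1}\X_s\|^2\}$. The sum above therefore equals $\frac12\sum_{s<t}\eta_s(F_{s+1}-F_s)$ plus a remainder of order $\sum_{s<t}n_s^{-3}(n_s/n_t)^{2\gamma}=o(1/t)$. Summation by parts bounds the main term by
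\[
\frac12\Big\{\eta_{t-1}d+\sum_{s=1}^{t-1}(\eta_{s-1}-\eta_s)F_s\Big\}\le(1+o(1))\,\frac{\gamma d}{2\lambda t}\Big(1+\frac1{2\gamma-1}\Big)=(1+o(1))\,\frac{\gamma^2d}{(2\gamma-1)\lambda t}.\qquad\qed
\]

\section{Proofs in Section~\ref{sec:bandit}}

We use three observations.

First, fix $\calI\subseteq[K]$ and stack the errors $\bDelta_{t,i}=\Bbeta_i^{(t)}-\Bbeta_i^*$, $i\in\calI$, into one vector $\bDelta_t$. Let $\Z_t$ have $\X_t$ in block $a_t$ and zeros elsewhere, with $\Z_t=\mathbf 0$ if $a_t\notin\calI$. Then the SGD update is \eqref{eq:rec}, and $\|\Z_t\|\le\|\X_t\|$. For a unit vector $\u$ with blocks $\u_i$, we have $(\u^\top\Z_t)^2\le\sum_i(\u_i^\top\X_t)^2$. Convexity, with weights $\|\u_i\|^2$, gives $\EE\{\exp((\u^\top\Z_t)^2/\lmax)\mid\calF_t\}\le2$. The matrix $\EE\{\Z_t\Z_t^\top\mid\calF_t\}$ is block diagonal, with blocks $\EE\{\X_t\X_t^\top\II\{a_t=i\}\mid\calF_t\}$.

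Second, suppose $\gap_t(i)<h\|\X_t\|$. Then $i\in\calA$ almost surely, and $i=j$ whenever $\X_t\in\calU_j(h)$. Rounds with $\X_t=\mathbf 0$ contribute neither updates nor regret, and we ignore them.

Third, Jensen's inequality applied to the exponential moments of the $K^2$ pairwise differences gives $\EE\{\max_i\gap_t(i)\mid\calF_t\}\le G$.

\subsection{Proof of Theorem~\ref{thm:greedy}}

\paragraph{Part 1.} With $\calI=[K]$, every block is at least $(\pi/K)\lmin\I$. Apply Proposition~\ref{prop:gen} with $S=\infty$.

\paragraph{Part 2.} Let $S$ be the first $t$ with $\max_i\|\bDelta_{t,i}\|\ge h/2$. Let $\hat\imath$ be the greedy arm and $i^*$ an optimal arm. For $t<S$,
\begin{equation}\label{eq:gap}
\gap_t(\hat\imath)\le\X_t^\top(\bDelta_{t,\hat\imath}-\bDelta_{t,i^*})<h\|\X_t\| .
\end{equation}
By the second observation and Assumption~\ref{as:arm}, each block with $i\in\calA$ is then at least $(1-\pi_t+\pi_t/K)\lmin\I\succeq\lambda\I$. Apply Proposition~\ref{prop:gen} with $\calI=\calA$. Its proof gives an event of probability at least $1-\delta$ on which no truncation occurs and \eqref{eq:main} holds for $t\le S$. We have $Q_D(\ell_t)/n_t\le(2D+3\ell_0)/t_0$ and $\gamma^2/(2\gamma-1)\le\gamma/\eps$. For large $C'$, the right side of \eqref{eq:main} is thus at most $\frac32(h/8+h/8)<h/2$.

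For the truncated recursion with $\calI=\calA^c$, take $w=2\eta_0\sigma^2$ in Lemma~\ref{lem:one} and use only the first term of \eqref{eq:one}. This requires no lower bound on the covariance (take $S=0$ there). It shows that $\exp\{(V_t-2\sigma^2\lambda D\sum_{s<t}\eta_s^2)/w\}$ is a supermartingale. Since $\lambda\sum_s\eta_s^2\le2\gamma\eta_0$, Ville's inequality gives, with probability at least $1-\delta$,
\[
\sup_tV_t\le h^2/64+2\eta_0\sigma^2\{2\gamma D+\log(1/\delta)\}<h^2/4 .
\]
On the intersection of the two events, a finite $S$ would contradict its own definition. So $S=\infty$.

\paragraph{Part 3.} Let $V_t$ refer to the truncated recursion for $\calA$, and take $p_t,v_t$ from Step~1 of Appendix~\ref{app:LR}. By \eqref{eq:expand}, Lemma~\ref{lem:trunc} and \eqref{eq:adm}, $\EE\{V_{t+1}\mid\calF_t\}\le p_tV_t+D(v_{t+1}-p_tv_t)$ on $\{t<S\}$. For $\gamma\ge2$ we have $\alpha\ge3$ and $v\le\gamma\sigma^2/\lambda$. Induction gives
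\[
\EE\{V_t\II\{t\le S\}\}\le\Pi_th^2/64+Dv_t\le r_t^{-3}h^2/64+\gamma\sigma^2D/(\lambda n_t).
\]
Consider the event that $t<S$ and no truncation has occurred before $t$. It is $\calF_t$-measurable and has probability at least $1-2\delta$. On it, \eqref{eq:gap} gives $\gap_t(\hat\imath)^2\le2\sum_{i\in\calA}(\X_t^\top\bDelta_{t,i})^2$. So the conditional regret of round $t$ is at most $G\pi_t+\sqrt{2\lmax V_t}$ on this event, and at most $G$ off it. Take expectations and sum, using $\sum_tr_t^{-3/2}\le3t_0$ and $\sum_{t<T}n_t^{-1/2}\le2\sqrt T$. \qed

\subsection{Proof of Proposition~\ref{prop:trap}}

Let $W_t$ be the squared distance from $(\beta_1^{(t)},\beta_2^{(t)},\beta_3^{(t)})$ to $(-1/2,-1,0)$. If $W_t<1/16$, then $\beta_2^{(t)}<\beta_1^{(t)}<\beta_3^{(t)}$, so arm 1 is pulled only when exploring. In that state the conditional regret is at least $1/3$. A pull of arm 2 or 3 increases $W_t$ by at most $2\eta_t^2$ in mean, and a pull of arm 1 by at most $\eta_t+5\eta_t^2$.

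Choose $N\ge6$ with $\sum_{t\ge N}(\eta_t\pi_t+5\eta_t^2)\le1/64$. On $\{W_N\le1/64\}$, optional stopping shows that $W_t<1/16$ for all $t\ge N$ with conditional probability at least $1/2$.

It remains to show that $\PP(W_N\le1/64)>0$. In each round, either sign of $X_t$ and the greedy arm have positive probability, and the updated estimate has an everywhere positive density. In three rounds with $X_t=-1$, the smallest estimate can each time be moved above $1$. All three estimates then exceed $1$. In three further rounds with $X_t=1$, the largest estimate can each time be moved within $1/16$ of its target coordinate. Apply this to the six rounds before $N$. \qed

\subsection{Proof of Theorem~\ref{thm:any}}

Constants here may depend on the same quantities as $C_*$, and $\lambda=\lmin$.

\paragraph{The pilot.} Apply the constant-stepsize part of Proposition~\ref{prop:gen} to all arms, at level $\lambda/K$, with $\eta=k^{-2}$, $k^3$ steps and $\delta=2^{-4(k+1)}$. For large $k$, the stepsize condition holds and the error bound is $O(k^{-1/2})\le k^{-1/3}<h/4$. Call main round $j$ \emph{good} if all pilot errors in its epoch $k$ are at most $k^{-1/3}$ and $k^{-1/3}<h/4$. This is determined before the round begins, and it fails with probability $O(j^{-4})$.

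In a good round, every optimal arm is a candidate, and every candidate has gap at most $4k^{-1/3}\|\X_t\|<h\|\X_t\|$. So all candidates lie in $\calA$, and $i$ is the only candidate when $\X_t\in\calU_i(h)$. With $\calI=\calA$, this gives $\EE\{\Z_t\Z_t^\top\mid\calF_t\}\succeq\lambda\I$.

\paragraph{Estimation.} Index by main rounds, and do not truncate. Let $V_j=\|\bDelta_j\|^2$, $z_j=\Z_j^\top\bDelta_j$ and $\eta_j=1/(\lambda j)$. Then
\[
V_{j+1}=V_j-2\eta_jz_j^2+R_j,\qquad R_j=2\eta_jz_j\xi_j+\eta_j^2\|\Z_j\|^2(z_j-\xi_j)^2 .
\]
Given the past, $R_j$ has mean at most $\eta_j^2(\sigma^2\lambda D+CV_j)$ and second moment at most $C\eta_j^2(1+V_j^2)$. Squaring $0\le V_{j+1}\le V_j+R_j$ gives $\EE V_{j+1}^2\le(1+C\eta_j^2)\EE V_j^2+C\eta_j^2$. Hence $\sup_j\EE V_j^2\le C$. With $y_j=\EE V_j$, we also have
\begin{equation}\label{eq:y}
y_{j+1}\le y_j-2\eta_j\EE z_j^2+\eta_j^2(\sigma^2\lambda D+Cy_j).
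\end{equation}
By Cauchy--Schwarz, $\EE z_j^2\ge\lambda\,\EE\{V_j\II\{j\text{ is good}\}\}\ge\lambda y_j-Cj^{-2}$. Therefore
\[
y_{j+1}\le\Big(1-\frac2j+\frac C{j^2}\Big)y_j+\frac{\sigma^2D}{\lambda j^2}+\frac C{j^3}.
\]
Induction from a large index gives $y_j\le\sigma^2D/(\lambda j)+O(j^{-3/2})$. Only $O(\log^4t)$ rounds before time $t$ are not main rounds, which proves the estimation claim.

\paragraph{Regret.} By \eqref{eq:y}, $\EE z_j^2\le\frac{\lambda j}2(y_j-y_{j+1})+\frac{\sigma^2D}{2j}+O(j^{-2})$. Summation by parts, with $j^{3/2}-(j-1)^{3/2}\le\frac32\sqrt j$, gives
\[
\sum_{j\le T}\sqrt j\,\EE z_j^2\le\frac{3\lambda}4\sum_{j\le T}\sqrt j\,y_j+\sigma^2D\sqrt T+O(1)\le\frac52\sigma^2D\sqrt T+O(\log(eT)).
\]
By Lemma~\ref{lem:igw}, the expected regret incurred when round $j$ is good is at most $2K/\Gamma_j+\frac12\Gamma_j\EE z_j^2$. Summing over $j\le T$ gives at most $(2+\frac52)\sigma\sqrt{KDT}+O(\log(eT))$. All other rounds contribute $O(\log^4(eT))$. The logarithmic terms are at most $\frac12\sigma\sqrt{KDT}+C_*$. \qed

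\subsection{Proof of Theorem~\ref{thm:reglower}}

\paragraph{The instances.} Put $\lambda=8\lmin$ and $D_1=\lfloor\kappa d/48\rfloor\ge d$. Let $\Bbeta_1^*=-\Bbeta_2^*=(1,\Bbeta)$ with $\Bbeta\in\RR^{d-1}$, and let the noise be i.i.d.\ $N(0,\sigma^2)$. Take $\X_t=(\zeta_t,\widetilde\X_t)$. Here $\zeta_t$ is an independent variable, equal to $0$ with probability $1/2$ and to each of $\pm\sqrt{2\lambda}$ with probability $1/4$. The vector $\widetilde\X_t\in\RR^{d-1}$ is built as in the proof of Theorem~\ref{thm:sim}, from $\Bbeta$ and the last $d-1$ rows of $\B_t$, with small eigenvalue $\lambda$ and simulated dimension $D_1$.

The large eigenvalue is at most $2\lambda D_1/d$, and $\zeta_t$ is sub-Gaussian with variance proxy $2\lambda\le2\lambda D_1/d$. So Assumption~\ref{as:cov} holds with $\lmax=\kappa\lmin\ge6\lambda D_1/d$ and $D=\kappa d$.

If $\|\Bbeta\|\le h$, then $\zeta_t>0$ and $3h\|\X_t\|\le2\sqrt{2\lambda}$ imply $\X_t\in\calU_1(h)$. We have $\EE\{\X_t\X_t^\top\II\{\zeta_t>0\}\mid\calF_t\}\succeq(\lambda/4)\I$. The conditional law of $\|\X_t\|^2/\lambda$ depends only on $D_1$. We may thus fix $h\le1$ so small that $\EE\{\|\X_t\|^2\II\{3h\|\X_t\|>2\sqrt{2\lambda}\}\mid\calF_t\}\le\lambda/8$. The same argument applies to arm 2, so Assumption~\ref{as:arm} holds whenever $\|\Bbeta\|\le h$.

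\paragraph{The regret.} Add the $\zeta_t$, the first row of $\B_t$ and the arms to the quantities tracked in the proof of Theorem~\ref{thm:sim}. The same induction shows that the regret equals the regret with i.i.d.\ $\widetilde\X_t\sim N(\mathbf 0,\lambda\I_{D_1})$ and a parameter $\Bbeta\in\RR^{D_1}$ of the same norm. In that model, take the prior $\Bbeta\sim N(\mathbf 0,s^2\I)$ with $s^2=\sigma^2/(16\lambda T)$.

Let $\varsigma_t=1$ if arm 1 is pulled, and $\varsigma_t=-1$ otherwise. Then $\varsigma_tY_t-\zeta_t=\widetilde\X_t^\top\Bbeta+\varsigma_t\xi_t$ is an ordinary Gaussian regression. Its posterior covariance before round $t$ is at least $s^2\I-s^4\sigma^{-2}\sum_{l<t}\widetilde\X_l\widetilde\X_l^\top$. The posterior mean $\bar\Bbeta_t$ therefore satisfies $\EE\|\bar\Bbeta_t\|^2\le s^2D_1/16$ for $t<T$.

Let $c_1=\EE|N(0,1)|>0.79$. Comparing with the $\ell_1$ norm gives $\EE\|\Bbeta\|\ge c_1s\sqrt{D_1}$. When $\zeta_t=0$, the regret of the round is $|\widetilde\X_t^\top\Bbeta|-\varsigma_t\widetilde\X_t^\top\Bbeta$. The Bayes regret from the event $\{\zeta_t=0\}$ is thus at least
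\[
\tfrac12\big(\EE|\widetilde\X_t^\top\Bbeta|-\EE|\widetilde\X_t^\top\bar\Bbeta_t|\big)\ge\tfrac12c_1\sqrt\lambda\,\big(c_1-\tfrac14\big)s\sqrt{D_1}\ge\frac{\sigma}{20}\sqrt{D_1/T}.
\]
Sum over $t<T$. Parameters with $\|\Bbeta\|>h$ contribute at most $2T\sqrt\lambda\,\EE\{\|\Bbeta\|\II\{\|\Bbeta\|>h\}\}$ to this sum, and that tends to zero as $T\to\infty$, uniformly over policies. For large $T$, some $\Bbeta$ with $\|\Bbeta\|\le h$ therefore has regret at least $\sigma\sqrt{D_1T}/25$. Finally $D_1\ge\kappa d/96$. \qed

\section{Technical Lemmas}

\begin{lemma}\label{lem:Q}
Let $x>0$ and $0<\theta\le1/2$.
\begin{enumerate}
\item $D+2x\le Q_D(x)\le D+2\sqrt{Dx}+2x\le2D+3x$, and $Q_D(cx)\le cQ_D(x)$ for $c\ge1$.
\item There is $\bar\rho=\bar\rho(x)\in(0,1-\theta]$ with $D\bar\rho\le x/\theta$ and $\{2x-D\log(1-\bar\rho)\}/\bar\rho\le(1+4\theta)Q_D(x)$.
\item If $D$ is a positive integer, $x\ge\log2$ and $D+x\to\infty$, then the $(1-e^{-x})$-quantile of $\chi^2_D$ is $(1+o(1))Q_D(x)$.
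\end{enumerate}
\end{lemma}

\begin{proof}
The function minimized in the definition of $Q_D$ is $2x/\rho+Dg(\rho)$, where $g(\rho)=-\log(1-\rho)/\rho$. The function $g$ is increasing, and $1\le g(\rho)\le1+\rho/\{2(1-\rho)\}$. Part 1 follows by minimizing over $\rho$.

For part 2, let $\rho^*$ be a minimizer and take $\bar\rho=(1-\theta)\rho^*\wedge x/(\theta D)$. Then
\[
\frac{2x}{\bar\rho}+Dg(\bar\rho)\le\frac{2x}{(1-\theta)\rho^*}+2\theta D+Dg(\rho^*)\le\Big(\frac1{1-\theta}+2\theta\Big)Q_D(x).
\]

For part 3, Chernoff's inequality gives the upper bound. For the lower bound, pass to a subsequence along which $x/D$ converges in $[0,\infty]$. If the limit is $0$, the quantile is at least the median, which is asymptotic to $D$. If the limit is $\infty$, the quantile is at least that of $\chi^2_1$, which is asymptotic to $2x$. Both agree with part 1. Otherwise the claim is Cram\'er's theorem.
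\end{proof}

The last lemma is a form of \citet[Lemma~3]{fr}. We include the proof because our rewards are unbounded.

\begin{lemma}\label{lem:igw}
Let $f_i$ and $\hat y_i$ be real numbers indexed by a set of at most $K$ elements, let $\hat\imath$ maximize $\hat y_i$, and let $\Gamma>0$. Put $q_i=1/\{K+\Gamma(\hat y_{\hat\imath}-\hat y_i)\}$ for $i\ne\hat\imath$, and $q_{\hat\imath}=1-\sum_{i\ne\hat\imath}q_i$. Then
\[
\sum_iq_i\big(\max_lf_l-f_i\big)\le\frac{2K}\Gamma+\frac\Gamma2\sum_iq_i(\hat y_i-f_i)^2 .
\]
\end{lemma}

\begin{proof}
Let $i^*$ maximize $f_i$, and put $e_i=\hat y_i-f_i$. The left side equals
\[
\sum_iq_i(\hat y_{\hat\imath}-\hat y_i)+\sum_iq_ie_i+\{-e_{i^*}-(\hat y_{\hat\imath}-\hat y_{i^*})\}.
\]
The first term is at most $(K-1)/\Gamma$. The second is at most $1/\Gamma+\frac\Gamma4\sum_iq_ie_i^2$. For the third, $-e_{i^*}\le\frac\Gamma4q_{i^*}e_{i^*}^2+1/(\Gamma q_{i^*})$. Also $1/q_{i^*}\le K+\Gamma(\hat y_{\hat\imath}-\hat y_{i^*})$, including when $i^*=\hat\imath$, because $q_{\hat\imath}\ge1/K$. So the third term is at most $K/\Gamma+\frac\Gamma4q_{i^*}e_{i^*}^2$.
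\end{proof}

\end{document}
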